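\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{{\rm col}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\nirr}{n_{\rm irr}}
\newcommand{\ncoh}{n_{\rm coh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

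\begin{document}

\title{The Square-Root Barrier for Irrepresentability and Greedy
Recovery Holds for Every Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many rows an $n \times p$ matrix needs if the
irrepresentability condition is to hold for all sign patterns with at
most $k$ non-zero entries. This property is necessary for the LASSO to
select every such pattern reliably, and for orthogonal matching pursuit
to recover every $k$-sparse vector in $k$ steps. Known constructions
with $p \geq 2n$ stop at $k$ of order $\sqrt n$, whereas known
impossibility results concern particular random matrices. We prove that
the barrier applies to every real or complex matrix: if $p \geq 2n$,
then $k < 2 + 23\sqrt n$. The reason is that a triangular change of
columns turns any such matrix into one of coherence at most $16/(k-2)$.
It follows that order $\min\{p, k^2\log p/\log k\}$ rows are necessary,
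which is optimal whenever $p$ is polynomial in $k$. For columns of equal
length we obtain $k \leq 1 + \sqrt{n(p-1)/(p-n)}$ and show that this is
asymptotically attained. Neither preconditioning nor penalty weights
chosen from the design can remove the barrier.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that we observe
$$
y = X\beta + \eps,
$$
with a known matrix $X$ of size $n \times p$, a noise vector $\eps$ and
an unknown vector $\beta$ having at most $k$ non-zero components. Two
standard ways to locate these components are the LASSO and orthogonal
matching pursuit (OMP). Their success is governed by the same quantity,
the $\ell_1$-norm of the coefficients obtained by regressing an inactive
column of $X$ on the active ones. The requirement that this norm be less
than one is called the exact recovery condition in signal processing
\citep{Tropp04}. In statistics it is the irrepresentability condition of
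\cite{ZhaoYu06}, imposed for all signs. Since the support of $\beta$ is
unknown, a design comes with a guarantee for all $k$-sparse vectors only
if the condition holds for all supports. We ask how many rows such a
design must have.

For one fixed $\beta$, order $k\log p$ Gaussian rows are enough for both
methods \citep{TroppGilbert07,Wainwright09}. For all $\beta$ at once,
the known sufficient conditions are a coherence of order $1/k$
\citep{Tropp04} or a restricted isometry constant of order $1/\sqrt k$
\citep{DavenportWakin10}, and both lead to order $k^2$ rows or more.
\cite{MoShen12} show that the second condition cannot be relaxed. This
limits a method of proof, but does not exclude better matrices. Failure
of uniform recovery by OMP has been established for particular random
ensembles by \cite{Donoho06} and by \cite{Rauhut08}, who proves that
random Fourier matrices need order $k^{3/2}$ rows. Quadratic lower
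bounds are available for different requirements, namely for efficiently
verifiable conditions for basis pursuit \citep{JuditskyNemirovski11} and
for sup-norm estimation under adversarial noise \citep{ChenEtAl26}. For
the exact recovery condition on an arbitrary matrix, the best lower
bound we know of has order $k\log(p/k)$ and is inherited from basis
pursuit \citep{FoucartEtAl10}. This leaves open whether a well chosen
design, or a preconditioner in the spirit of \cite{JiaRohe15}, can do
with a nearly linear number of rows.

We show that it cannot. The question can be phrased using the geometric description
of pattern recovery by \cite{GraczykEtAl23}. They identify a pattern
with a face of a dual polytope. The pattern is accessible if the row
space of $X$ meets this face, and it is recovered from noiseless data if
a smaller subspace, determined by the pattern, meets the face. They
compare the two conditions for a single pattern. We impose the second
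one on all faces of the cube of codimension at most $k$. It then says
that regressing a column on at most $k$ others always yields a convex
combination of signed columns, so that regression coefficients can be
read as probabilities. Averaging with respect to these probabilities
produces $p$ nearly orthogonal vectors in the column space of $X$, and
the rank bounds of \cite{Welch74} and \cite{Alon09} apply to them. The
columns of $X$ themselves may be almost parallel and of very different
lengths.

Three devices are borrowed from elsewhere. The combination of
exchangeability with the minimax theorem is used by \cite{ChengEtAl20}
to construct stable lotteries over committees. Conditioning on a single
best predictor in order to avoid condition numbers appears in
\cite{KelnerEtAl20}. The averaging of determinants behind our sharp
constant is the computation underlying volume sampling
\citep{DeshpandeEtAl06}.

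Section~\ref{sec:setting} fixes the notation and
Section~\ref{sec:irr} relates the different recovery properties.
Section~\ref{sec:general} contains the main theorem and
Section~\ref{sec:sharp} the sharp version for columns of equal length.
Consequences for estimation are drawn in Section~\ref{sec:conseq}, and
Section~\ref{sec:concl} lists what remains open.
Appendix~\ref{app:facts} collects known facts, and the proofs are given
in Appendix~\ref{app:proofs}.

\section{Setting and Notation} \label{sec:setting}

Let $\K$ be $\R$ or $\C$ and let $X \in \K^{n \times p}$ have columns
$x_1,\dots,x_p$, where $p \geq 2$. We write $A'$ for the transpose,
$A^*$ for the conjugate transpose and $A^+$ for the Moore--Penrose
inverse of a matrix $A$. Further, $\ip{u}{v} = u^*v$, $\|.\|$ is the
Euclidean norm and $[p] = \{1,\dots,p\}$. For $S \subseteq [p]$, the
matrix $X_S$ consists of the columns indexed by $S$, and $P_S$ is the
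orthogonal projection onto their span $\col(X_S)$, with $P_\varnothing =
0$. We put $Q_S = I - P_S$. The sign of $a \neq 0$ is $a/|a|$, and
$\sign(0) = 0$. A vector is \emph{$k$-sparse} if it has at most $k$
non-zero components. The \emph{coherence} of non-zero vectors
$r_1,\dots,r_p$ is
$$
\max_{i \neq l} \frac{|\ip{r_i}{r_l}|}{\|r_i\|\,\|r_l\|}.
$$

OMP starts from $U = \varnothing$ and repeatedly adds to $U$ an index
maximizing $|\ip{x_j}{Q_Uy}|$, as long as $Q_Uy \neq 0$. Its output is
the least-squares fit of $y$ on $X_U$.

Statements on the LASSO refer to $\K = \R$. A LASSO solution is a
minimizer of $\frac12\|y - Xb\|^2 + \lambda\|b\|_1$ with $\lambda > 0$,
and the pattern of $\beta$ is $\sign(\beta)$. Following
\cite{GraczykEtAl23}, the pattern is \emph{accessible} if it is the
pattern of a solution for some $y$ and $\lambda$. It satisfies the
\emph{noiseless recovery condition} if one can take $y = X\beta$. We use
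their Propositions~4.2 and 4.7 and their Theorem~4.6, which read as
follows for the $\ell_1$-norm.

\begin{proposition}[\citealp{GraczykEtAl23}] \label{prop:source}
Let $\beta \in \R^p$ have support $S$ and consider the face $F_\beta =
\{v \in [-1,1]^p : v_S = \sign(\beta_S)\}$ of the cube.
\begin{enumerate}
\item The pattern of $\beta$ is accessible if and only if $X'u \in
F_\beta$ for some $u \in \R^n$. It satisfies the noiseless recovery
condition if and only if $X'u \in F_\beta$ for some $u \in \col(X_S)$.
\item Let $y = X\beta + \eps$, where $\eps$ and $-\eps$ have the same
distribution. If the noiseless recovery condition fails, the probability
that some LASSO solution, for some $\lambda > 0$, has the pattern of
$\beta$ is at most $1/2$.
\end{enumerate}
\end{proposition}

\section{Recovering All Sparse Patterns: Noiseless Recovery, Greedy
Selection and Irrepresentability} \label{sec:irr}

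\begin{definition}[Irrepresentability of order $k$]
The matrix $X$ is \emph{$k$-irrepresentable} if for every $S \subseteq
[p]$ with $|S| \leq k$, the columns of $X_S$ are linearly independent
and
$$
\|X_S^+x_j\|_1 \leq 1 \quad \text{for all } j \notin S.
$$
It is \emph{strictly} $k$-irrepresentable if these inequalities are
strict.
\end{definition}

Under the strict version, OMP recovers every $k$-sparse $\beta$ from
$X\beta$ within $k$ steps \citep{Tropp04}. Our lower bounds assume only
the weak version, and our constructions satisfy the strict one.

We call a map $y \mapsto \hat\beta(y)$ \emph{$k$-greedy} if
$\hat\beta(y)$ vanishes outside some set of at most $k$ indices that
contains a maximizer of $j \mapsto |\ip{x_j}{y}|$. Examples are OMP and
least angle regression stopped after $k$ steps, with any rule for ties,
and least squares on the $k$ columns with the largest $|\ip{x_j}{y}|$.
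Forward stepwise regression is also covered once the columns are
normalized. The next proposition is essentially known; we prove it for
completeness.

\begin{proposition} \label{prop:equiv}
Let $k \geq 1$.
\begin{enumerate}
\item For real $X$, every $k$-sparse vector satisfies the noiseless
recovery condition if and only if $X$ is $k$-irrepresentable.
\item If $k < p$ and a $k$-greedy map satisfies $\hat\beta(X\beta) =
\beta$ for all $k$-sparse $\beta \in \K^p$, then $X$ is
$k$-irrepresentable.
\end{enumerate}
\end{proposition}

Small coherence implies irrepresentability. The converse is false, which
is why bounds on the coherence cannot be applied to $X$ directly.

\begin{example}
Let $n = p$ and let $x_j = (1,\dots,1,0,\dots,0)'$ have $j$ ones. Put
$x_0 = 0$. For $j \notin S$, the projection $P_Sx_j$ is a convex
combination of the columns indexed by the nearest elements of $S \cup
\{0\}$ on either side of $j$. Hence $X$ is $k$-irrepresentable for every
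$k$, although its coherence is $\sqrt{1 - 1/p}$. Note, however, that the
differences $x_j - x_{j-1}$ are orthogonal.
\end{example}

\section{From Irrepresentability to Incoherence and the Number of
Observations} \label{sec:general}

The example reflects the general situation. If a suitable convex
combination of shorter signed columns is subtracted from each column,
the resulting vectors are nearly orthogonal.

\begin{theorem} \label{thm:main}
Let $k \geq 3$ and let $X \in \K^{n \times p}$ be $k$-irrepresentable,
with columns ordered so that $\|x_1\| \leq \dots \leq \|x_p\|$. Put
$$
A_l = \{0\} \cup \{\omega x_j : j < l,\ \omega \in \K,\ |\omega| = 1\}.
$$
Then there are non-zero vectors $r_l \in x_l - \conv(A_l)$, $l \in [p]$,
whose coherence is at most $16/(k-2)$. In particular, if $p \geq
2\,\rk(X)$, then
$$
k < 2 + 23\sqrt{\rk(X)}.
$$
\end{theorem}

Let $\nirr(p,k)$ be the smallest number of rows of a $k$-irrepresentable
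matrix with $p$ columns. Let $\ncoh(p,\mu)$ be the smallest $n$ such
that $\K^n$ contains $p$ non-zero vectors of coherence at most $\mu$.
Theorem~\ref{thm:main} shows that the two extremal problems agree up to
a constant factor in $k$.

\begin{corollary} \label{cor:rows}
For $3 \leq k \leq p$,
$$
\ncoh\Big(p,\frac{16}{k-2}\Big) \leq \nirr(p,k) \leq
\ncoh\Big(p,\frac{1}{2k}\Big).
$$
Moreover, there are absolute constants $c, C > 0$ such that for $67 \leq
k \leq p$ and $L = \log p/\log k$,
$$
c\,\min\{p,\ k^2L\} \leq \nirr(p,k) \leq
C\,\min\{p,\ k^2L^2,\ k^2\log p\}.
$$
\end{corollary}

Thus $\nirr(p,k)$ has the exact order $\min\{p,k^2\}$ when $p$ is
bounded by a fixed power of $k$, and it is determined up to a factor
$\log k$ in general. For $k < p$, the same bounds hold for the smallest
number of rows with which OMP recovers all $k$-sparse vectors in $k$
steps. In particular, the exponent $3/2$ for random Fourier matrices in
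\cite{Rauhut08} can be replaced by $2$, for every choice of sampling
points.

\section{The Sharp Constant for Standardized Designs} \label{sec:sharp}

Columns are usually scaled to a common length. In this case a different
argument removes the loss in the constant.

\begin{theorem} \label{thm:sharp}
Let $k \geq 2$ and let $X \in \K^{n \times p}$ be $k$-irrepresentable
with columns of equal length. Then
$$
\|h\|_\infty \leq \frac1k\|h\|_1 \quad \text{for all } h \in \ker(X),
$$
and, if $p > n$,
$$
k \leq 1 + \sqrt{\frac{n(p-1)}{p-n}}.
$$
\end{theorem}

When $p/n \to \infty$, the bound is $(1 + o(1))\sqrt n$. The coherence
condition of \cite{Tropp04} certifies at most about half of this value.
The following proposition shows that the upper bound is the correct one.

\begin{proposition} \label{prop:attained}
Let $\theta \in (0,1)$. For every sufficiently large power $n$ of $4$,
there is a real matrix with $n$ rows and $\lfloor n^{5/4}\rfloor$ unit
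columns which is strictly $\lfloor(1-\theta)\sqrt
n\rfloor$-irrepresentable.
\end{proposition}

Deleting columns preserves irrepresentability. So along powers of $4$,
with $p/n \to \infty$ and $p \leq n^{5/4}$, the largest order of
irrepresentability of a standardized design is $(1 + o(1))\sqrt n$.

\section{Consequences for Penalized and Greedy Estimation}
\label{sec:conseq}

Throughout this section, $k_0 = \lceil 23\sqrt n\,\rceil + 2$.
Theorem~\ref{thm:main} places no restriction on lengths or angles, so it
survives linear transformations of the problem. In the next statement,
$G$ is a preconditioner. Diagonal matrices $D$ give the weighted LASSO,
and difference matrices give the total variation penalty and trend
filtering.

\begin{corollary} \label{cor:lasso}
Let $X \in \R^{n \times p}$, let $G$ be a real matrix with $n$ columns
and let $D \in \R^{d \times p}$ have rank $d \geq 2n$. Then there is a
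$k_0$-sparse $s \in \{-1,0,1\}^d$ with the following property. If
$\sign(D\beta) = s$ and $y = X\beta + \eps$ with symmetrically
distributed $\eps$, then
$$
\P\Big(\text{for some } \lambda > 0, \text{ a minimizer of }
\tfrac12\|G(y - Xb)\|^2 + \lambda\|Db\|_1 \text{ has } \sign(Db) =
s\Big) \leq \frac12.
$$
\end{corollary}

The matrices $G$ and $D$ may depend on $X$ in any way, but not on $y$.
The conclusion holds however strong the signal is, and even if $\lambda$
is chosen with knowledge of $\beta$.

\subsection*{The gap between accessibility and noiseless recovery for
optimal designs}

By Proposition~\ref{prop:source} and linear programming duality, a
pattern is accessible if and only if its vectors solve basis pursuit.
Order $k\log(ep/k)$ rows therefore suffice to make all $k$-sparse
patterns accessible \citep{CandesTao06}. Under uniqueness, and for small
noise and small $\lambda$, the thresholded LASSO recovers accessible
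patterns \citep[Theorem~5.1]{GraczykEtAl23}. Corollary~\ref{cor:rows}
shows that giving up the thresholding step raises the dependence on $k$
from linear to quadratic, even for the best design.

\subsection*{Additional greedy steps}

The analogous remedy for OMP is to tolerate false selections. With a
constant multiple of $k$ steps, order $k\log(ep/k)$ rows suffice
\citep{Zhang11}. Applying Theorem~\ref{thm:main} repeatedly to projected
designs shows that a few false selections do not suffice. To avoid ties,
we state this for almost every matrix.

\begin{proposition} \label{prop:extra}
Let $p \geq 2n$ and $k \leq n/2$. For Lebesgue-almost every $X \in \K^{n
\times p}$ there is a $k$-sparse $\beta$ such that OMP, applied to
$X\beta$, selects at least $\lfloor k/k_0\rfloor$ indices outside the
support of $\beta$ before its residual vanishes.
\end{proposition}

\section{Conclusion} \label{sec:concl}

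When it is required for all sparse patterns, irrepresentability costs as
many observations as pairwise incoherence, up to a constant factor in
the sparsity. Two quantitative questions remain open. For $p$
superpolynomial in $k$, the bounds of Corollary~\ref{cor:rows} differ by
a factor of order $\min\{L,\log k\}$. This gap comes from the bounds on
$\ncoh$, and any improvement of those carries over. Also, we do not
determine the optimal number of false selections in
Proposition~\ref{prop:extra}.

\appendix

\section{Appendix -- Facts about nearly orthogonal vectors}
\label{app:facts}

\begin{lemma} \label{lem:rank}
Let $B \in \K^{p \times p}$ have unit diagonal and off-diagonal entries
of modulus at most $\mu$.
\begin{enumerate}
\item {\rm \citep{Welch74}} We have $p \leq \rk(B)\,(1 + (p-1)\mu^2)$.
\item {\rm \citep{Alon09}} If $B$ is real and $1/\sqrt p \leq \mu <
1/4$, then $\rk(B) \geq c\log p/(\mu^2\log(1/\mu))$ for an absolute
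constant $c > 0$.
\end{enumerate}
\end{lemma}

The first part follows from $|\tr(B)|^2 \leq \rk(B)\sum_{i,j}|B_{ij}|^2$
and does not require $B$ to be Hermitian.

\begin{lemma} \label{lem:constructions} \leavevmode
\begin{enumerate}
\item For $0 < \mu < 1$, we have $\ncoh(p,\mu) \leq \lceil 4\mu^{-2}\log
p\rceil$.
\item {\rm \citep{DeVore07}} If $q$ is prime and $1 \leq a < q$ is an
integer, then $\ncoh(q^{a+1},a/q) \leq q^2$.
\item {\rm \citep{CalderbankEtAl97}} If $n \geq 4$ is a power of $4$,
then $\R^n$ has $n/2 + 1$ orthonormal bases such that $|\ip{x}{z}| =
1/\sqrt n$ for any $x$ and $z$ from different bases.
\end{enumerate}
\end{lemma}

The first part follows from Hoeffding's inequality and a union bound for
random sign vectors.

\section{Appendix -- Proofs} \label{app:proofs}

\subsection{Proofs for Section~\ref{sec:irr}}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
1) By Proposition~\ref{prop:source}, noiseless recovery for all patterns
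with support $S$ means that for each $s \in \{-1,1\}^S$ there is $u \in
\col(X_S)$ with $X_S'u = s$ and $\|X'u\|_\infty \leq 1$. The equations
are solvable for all $s$ if and only if $X_S$ has independent columns,
and then $u = (X_S^+)'s$. The claim follows from $\max_s|s'X_S^+x_j| =
\|X_S^+x_j\|_1$.

2) Distinct $k$-sparse vectors have distinct images, so any $k+1$
columns are independent. Let $|S| = k$. If $\beta$ has support exactly
$S$, then $S$ must contain a maximizer of $|\ip{x_j}{X\beta}|$. By
continuity, $\|X^*y\|_\infty = \|X_S^*y\|_\infty$ for all $y \in
\col(X_S)$. Taking $y = (X_S^+)^*s$ with $|s_i| = 1$ for all $i$ gives
$\|X_S^+x_j\|_1 \leq 1$.

For smaller sets we use downward induction. Let $|S| < k$ and $j \notin
S$, and pick $i \notin S \cup \{j\}$. Write
$$
P_{S \cup \{i\}}x_j = X_Sa + \alpha x_i, \qquad
P_{S \cup \{j\}}x_i = X_Sb + \gamma x_j,
$$
where $\|a\|_1 + |\alpha| \leq 1$ and $\|b\|_1 + |\gamma| \leq 1$ by
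induction. Applying $P_S$, we see that $u = X_S^+x_j$ and $v = X_S^+x_i$
satisfy $u = a + \alpha v$ and $v = b + \gamma u$. Hence
$$
\|u\|_1 - 1 \leq |\alpha|(\|v\|_1 - 1) \leq |\alpha\gamma|(\|u\|_1 - 1).
$$
Since $Q_Sx_i$ and $Q_Sx_j$ are independent, $|\alpha\gamma| =
|\ip{Q_Sx_i}{Q_Sx_j}|^2/(\|Q_Sx_i\|\|Q_Sx_j\|)^2 < 1$. Thus $\|u\|_1
\leq 1$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:general}}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Let $m = \lfloor(k-1)/2\rfloor \geq 1$. In the next three lemmas, we fix
$l \in [p]$ and write $x = x_l$. Let $z_0$ be a point of $A_l$ nearest
to $x$ and put $\delta = \|x - z_0\|$. Any two columns are independent,
so $\delta > 0$. Let $S_0 = \varnothing$ if $z_0 = 0$, and $S_0 = \{j\}$
if $z_0 = \omega x_j$. Define
$$
\mS = \{S : S_0 \subseteq S \subseteq [l-1],\ |S| \leq k\}, \qquad
\mJ = \{J \subseteq [l-1] : |J| \leq 2\}.
$$
Note that $z_0 \in \col(X_S)$ for every $S \in \mS$.

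For $S \in \mS$, let $\rho_S = Q_Sx$ and $c = X_S^+x$. Since $\|c\|_1
\leq 1$, we may define a random element $Z_S$ of $A_l$ which equals
$\sign(c_j)x_j$ with probability $|c_j|$, for $j \in S$, and equals $0$
with the remaining probability. Then $\E(x - Z_S) = \rho_S$.

\begin{lemma} \label{lem:spread}
For $S \in \mS$, we have $\delta^2 \leq \E\|x - Z_S\|^2 \leq
2\|\rho_S\|^2$.
\end{lemma}

\begin{proof}
The first inequality holds because $Z_S \in A_l$. The ordering of the
columns gives $\|Z_S\| \leq \|x\|$, and $\E Z_S = P_Sx$. Therefore
$$
\E\|x - Z_S\|^2 = \|x\|^2 - 2\|P_Sx\|^2 + \E\|Z_S\|^2
\leq 2\|x\|^2 - 2\|P_Sx\|^2 = 2\|\rho_S\|^2.
$$
\end{proof}

\begin{lemma} \label{lem:lottery}
There is a probability distribution $\pi$ on $\mS$ such that
$$
\E_{S \sim \pi}\|P_J\rho_S\| \leq \frac{2\sqrt2}{m}\,
\E_{S \sim \pi}\|\rho_S\| \quad \text{for all } J \in \mJ.
$$
\end{lemma}

\begin{proof}
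Let $J_1,\dots,J_m \in \mJ$ be arbitrary and put
$$
T = S_0 \cup \bigcup_{b \in [m]} J_b, \qquad
T_a = S_0 \cup \bigcup_{b \neq a} J_b \quad (a \in [m]).
$$
These sets belong to $\mS$ since $2m + 1 \leq k$. Let $c = X_T^+x$ and
$z_j = \sign(c_j)x_j$ for $j \in T$. Applying $Q_{T_a}$ to $x = \rho_T +
X_Tc$ gives
$$
\rho_{T_a} = \rho_T + \sum_{j \in T \setminus T_a}|c_j|\,Q_{T_a}z_j.
$$
Because $z_0 \in \col(X_{T_a})$ and $z_j \in A_l$, we have
$$
\|Q_{T_a}z_j\| \leq \|z_j - z_0\| \leq \|z_j - x\| + \delta
\leq 2\|x - z_j\|.
$$
Moreover, $P_{J_a}\rho_T = 0$, and the sets $T \setminus T_a$ are
pairwise disjoint. Using Lemma~\ref{lem:spread} and $T_1 \subseteq T$,
we get
\begin{equation} \label{eq:sum}
\sum_{a=1}^m\|P_{J_a}\rho_{T_a}\| \leq 2\sum_{j \in T}|c_j|\,\|x - z_j\|
\leq 2\,\E\|x - Z_T\| \leq 2\sqrt2\,\|\rho_T\|
\leq 2\sqrt2\,\|\rho_{T_1}\|.
\end{equation}

Define $g(S,J) = m\|P_J\rho_S\| - 2\sqrt2\|\rho_S\|$ on the finite set
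$\mS \times \mJ$. Let $\nu$ be any distribution on $\mJ$ and draw
$J_1,\dots,J_m$ independently from $\nu$. The pairs $(T_a,J_a)$ have the
same law, so \eqref{eq:sum} yields $\E g(T_1,J_1) \leq 0$. Since $J_1$
is independent of $T_1$, some $S \in \mS$ satisfies $\E_{J \sim
\nu}g(S,J) \leq 0$. This holds for every $\nu$. By von Neumann's minimax
theorem, there is $\pi$ with $\E_{S \sim \pi}g(S,J) \leq 0$ for all $J$.
\end{proof}

\begin{lemma} \label{lem:residual}
There is a finitely supported random element $Z$ of $A_l$ such that $r =
\E(x - Z)$ is non-zero and satisfies
$$
\E\|x - Z\| \leq 2\|r\| \qquad \text{and} \qquad
\|P_Jr\| \leq \frac4m\|r\| \quad \text{for all } J \in \mJ.
$$
\end{lemma}

\begin{proof}
Draw $S$ from the distribution $\pi$ of Lemma~\ref{lem:lottery}, and
then draw $Z$ from the law of $Z_S$. Thus $r = \E_\pi\rho_S$. Let
$\sigma = (\E_\pi\|\rho_S\|^2)^{1/2}$. By Lemma~\ref{lem:spread}, $0 <
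\delta \leq \sqrt2\,\sigma$. For all $S \in \mS$ we have $\ip{x -
z_0}{\rho_S} = \|\rho_S\|^2$, so that
$$
\sigma^2 = \ip{x - z_0}{r} \leq \delta\|r\| \leq \sqrt2\,\sigma\|r\|.
$$
Hence $0 < \sigma \leq \sqrt2\|r\|$. Lemma~\ref{lem:spread} now gives
$\E\|x - Z\| \leq \sqrt2\,\sigma \leq 2\|r\|$, and
Lemma~\ref{lem:lottery} gives $\|P_Jr\| \leq \E_\pi\|P_J\rho_S\| \leq
2\sqrt2\,\sigma/m \leq 4\|r\|/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $l$, take $Z^{(l)}$ and $r_l$ from Lemma~\ref{lem:residual}.
Let $i < l$. Every value of $x_i - Z^{(i)}$ lies in the span of at most
two columns with indices less than $l$. We apply the second inequality
of the lemma to $l$ and the first one to $i$, and obtain
$$
|\ip{r_i}{r_l}| \leq \E|\ip{x_i - Z^{(i)}}{r_l}|
\leq \frac4m\|r_l\|\;\E\|x_i - Z^{(i)}\|
\leq \frac8m\|r_i\|\,\|r_l\|.
$$
As $m \geq (k-2)/2$, the coherence is at most $\mu = 16/(k-2)$. The
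vectors $r_l$ lie in $\col(X)$. If $p \geq 2\,\rk(X)$, the first part of
Lemma~\ref{lem:rank}, applied to their normalized Gram matrix, gives
$\mu^2 > 1/(2\,\rk(X))$. The last claim follows from $16\sqrt2 < 23$.
\end{proof}

\subsubsection*{Proof of Corollary~\ref{cor:rows}}

\begin{proof}
The first lower bound is Theorem~\ref{thm:main}. Conversely, let $X$
have unit columns and coherence at most $1/(2k)$, and let $|S| \leq k$
and $j \notin S$. The columns of $H = X_S^*X_S - I$ have $\ell_1$-norm
less than $1/2$. So $X_S$ has independent columns, and $v = X_S^+x_j$
satisfies $v = X_S^*x_j - Hv$. Since $\|X_S^*x_j\|_1 \leq 1/2$, this
implies $\|v\|_1 < 1$.

Now let $k \geq 67$, so that $1/k \leq 16/(k-2) < 1/4$. If $p < k^2$,
the first part of Lemma~\ref{lem:rank} gives $\nirr(p,k) \geq cp$. If $p
\geq k^2$, we apply the second part to the real part of the normalized
Gram matrix of $r_1,\dots,r_p$, which has rank at most $2n$, and get
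$\nirr(p,k) \geq ck^2L$. The upper bounds come from the identity matrix
and from the first two parts of Lemma~\ref{lem:constructions}, with $a =
\lceil L\rceil$ and a prime $q \in [2ka,4ka]$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sharp}}

\subsubsection*{Proof of Theorem~\ref{thm:sharp}}

For a square matrix $M$, let $e_q(M)$ be the sum of its principal minors
of order $q$, with $e_0(M) = 1$. This is the $q$-th elementary symmetric
function of the eigenvalues of $M$.

\begin{lemma} \label{lem:det}
Let $(a_1,b_1),\dots,(a_q,b_q)$ be independent copies of a finitely
supported random pair $(a,b)$ of vectors in $\K^n$. Then the matrices $A
= (a_1,\dots,a_q)$ and $B = (b_1,\dots,b_q)$ satisfy $\E\det(A^*B) =
q!\,e_q(\E\,ba^*)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\det(A^*B) = \sum_{|I| = q}\overline{\det
A^I}\,\det B^I$, where the superscript selects the rows in $I$. Expand
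both determinants as sums over permutations. By independence of the
columns, the expectation of the term indexed by $I$ is $q!$ times the
principal minor of $\E\,ba^*$ indexed by $I$.
\end{proof}

\begin{lemma} \label{lem:dual}
Let $k \geq 2$, let $X$ be $k$-irrepresentable and let $x_l$ be a column
of maximal length. Then there is $f_l \in \K^n$ with $\ip{f_l}{x_l} = 1$
and $|\ip{f_l}{x_j}| \leq 1/(k-1)$ for all $j \neq l$.
\end{lemma}

\begin{proof}
We proceed in three steps.

1) Write $x = x_l$ and $A = \{\omega x_j : j \neq l,\ |\omega| = 1\}$.
Let $\bar x$ be the point of $\conv(A)$ nearest to $x$ and put $r = x -
\bar x$. The ball of radius $\|x\|$ about the origin contains $A$ and
has $x \notin A$ as an extreme point, so $r \neq 0$. Write $\bar x = \E
Z$ for a finitely supported random element $Z$ of $A$. The optimality of
$\bar x$ gives
$$
{\rm Re}\,\ip{r}{\bar x} = \max_{j \neq l}|\ip{r}{x_j}| =: \tau.
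$$
Hence $\ip{r}{Z} = \tau$ almost surely, and $\ip{r}{x} = \tau +
\|r\|^2$. The covariance matrix $\Gamma = \E(Z - \bar x)(Z - \bar x)^*$
therefore satisfies $\Gamma r = 0$ and
\begin{equation} \label{eq:trace}
\tr(\Gamma) \leq \|x\|^2 - \|\bar x\|^2 = 2\tau + \|r\|^2.
\end{equation}

2) We show that $k\tau \leq \tr(\Gamma)$. Let $1 \leq q \leq k$, let the
columns of $W$ be $q$ independent copies of $Z$, and let $\mathbf 1$ be
the vector of $q$ ones. Consider
$$
\Delta = \det\big(W^*(W - x\mathbf 1')\big).
$$
If the columns of $W$ are linearly dependent, then $\Delta = 0$.
Otherwise,
$$
\Delta = \det(W^*W)\,(1 - \mathbf 1'W^+x),
$$
and $\|W^+x\|_1 \leq 1$ by irrepresentability. In both cases ${\rm
Re}\,\Delta \geq 0$. By Lemma~\ref{lem:det}, $\E\Delta = q!\,e_q(M)$
with
$$
M = \E(Z - x)Z^* = \Gamma - r\bar x^*.
$$
We have $Mr = -\tau r$, and $M$ induces the same map as $\Gamma$ on the
quotient of $\K^n$ by the span of $r$. So the eigenvalues of $M$ are
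those of $\Gamma$, with one zero replaced by $-\tau$. Consequently,
$$
e_q(\Gamma) - \tau\,e_{q-1}(\Gamma) = e_q(M) \geq 0
\quad \text{for } q = 1,\dots,k.
$$
If $\tau = 0$, there is nothing to prove. If $\tau > 0$, these
inequalities show inductively that $e_{k-1}(\Gamma) > 0$. As the
eigenvalues of $\Gamma$ are non-negative,
$$
k\tau\,e_{k-1}(\Gamma) \leq k\,e_k(\Gamma)
\leq \tr(\Gamma)\,e_{k-1}(\Gamma),
$$
and the claim follows.

3) Together with \eqref{eq:trace}, step 2) yields $(k-1)\tau \leq \tau +
\|r\|^2 = \ip{r}{x}$. We take $f_l = r/(\tau + \|r\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:dual} applies to every column. If $Xh = 0$, then
$\ip{f_l}{Xh} = 0$ gives $(k-1)|h_l| \leq \|h\|_1 - |h_l|$, which is the
first claim. The matrix $(\ip{f_l}{x_j})_{l,j}$ has rank at most $n$, so
Lemma~\ref{lem:rank} gives $p \leq n(1 + (p-1)/(k-1)^2)$. This is the
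second claim.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:attained}}

\begin{proof}
Put $q = \sqrt n$, $p = \lfloor n^{5/4}\rfloor$, $t = \lceil
n^{2/5}\rceil$ and $\eta = \theta^2/4$, and take $n$ so large that $t
\leq \eta q$. Let $\mV$ be the union of the bases in the third part of
Lemma~\ref{lem:constructions}. Distinct elements of $\mV$ have inner
product at most $1/q$ in modulus.

1) For each basis $\mathcal B$, consider the space of matrices $\sum_{x
\in \mathcal B}a_xxx'$ with $\sum_x a_x = 0$. These spaces are mutually
orthogonal for the Frobenius inner product. If $\|v\| = 1$, the
projection of $vv'$ onto the space belonging to $\mathcal B$ has squared
norm $\sum_{x \in \mathcal B}\ip{v}{x}^4 - 1/n$. Bessel's inequality
therefore gives
\begin{equation} \label{eq:fourth}
\sum_{x \in \mV}\ip{v}{x}^4 \leq 2\|v\|^4 \quad \text{for all } v \in \R^n.
\end{equation}

2) Keep each element of $\mV$ independently with probability $4p/n^2$.
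Let $v$ be a signed sum of $t$ distinct elements of $\mV$, so that
$\|v\|^2 \leq t + t^2/q \leq 2t$. Call $x \in \mV$ \emph{exceptional}
for $v$ if $|\ip{v}{x}| > \eta t/q$. By \eqref{eq:fourth}, at most
$8n^2/(\eta^4t^2)$ elements are exceptional. The number of those that
are kept is binomial with mean at most $32\eta^{-4}n^{9/20} = o(q)$. For
large $n$, it exceeds $\eta q$ with probability at most $e^{-\eta q}$.
There are at most $(2|\mV|)^t = e^{o(q)}$ choices of $v$, and the
expected number of kept elements is at least $2p$. So for large $n$ we
can choose $p$ elements of $\mV$ of which at most $\eta q$ are
exceptional for any given $v$. Let these be the columns of $X$.

3) Let $|S| = q$, $H = X_S'X_S - I$ and $a \in \{-1,1\}^S$. For $R
\subseteq S$ with $|R| = t$, let $a^R$ agree with $a$ on $R$ and vanish
elsewhere, and put $v = X_Sa^R$. All entries of $Ha^R$ have modulus at
most $t/q$. For $j \notin R$, the $j$-th entry is $\ip{x_j}{v}$. By step
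2),
$$
\|Ha^R\|_1 \leq q\cdot\frac{\eta t}{q} + (\eta q + t)\frac tq
\leq 3\eta t.
$$
The average of $a^R$ over all $R$ is $(t/q)a$, so $\|Ha\|_1 \leq 3\eta
q$. By convexity,
\begin{equation} \label{eq:cut}
\|Ha\|_1 \leq 3\eta q\,\|a\|_\infty \quad \text{for all } a \in \R^S.
\end{equation}
This inequality passes to principal submatrices, and so holds whenever
$|S| \leq q$.

4) Let $|S| \leq (1-\theta)q$ and $j \notin S$. The rows of $H$ have
$\ell_1$-norm at most $1 - \theta$, so $X_S$ has independent columns.
The vector $c = X_S^+x_j$ satisfies $c = X_S'x_j - Hc$. This first gives
$\|c\|_\infty \leq 1/(\theta q)$ and then, by \eqref{eq:cut}, $\|c\|_1
\leq 1 - \theta + 3\eta/\theta < 1$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:conseq}}

\begin{proof}[Proof of Corollary~\ref{cor:lasso}]
Let $Q$ be the orthogonal projection onto the orthogonal complement of
$GX\ker(D)$ and put $\tilde X = QGXD^+$. Write $b = D^+\gamma + v$ with
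$\gamma = Db$ and $v \in \ker(D)$. Minimizing over $v$ first shows that,
for every minimizer $b$, the vector $Db$ is a LASSO solution for the
design $\tilde X$ and the response
$$
QGy = \tilde XD\beta + QG\eps.
$$
The matrix $\tilde X$ has $d \geq 2n$ columns and rank at most $n$. By
Theorem~\ref{thm:main}, it is not $k_0$-irrepresentable. By
Proposition~\ref{prop:equiv}, some $k_0$-sparse pattern $s$ violates the
noiseless recovery condition for $\tilde X$. Since $QG\eps$ is
symmetrically distributed, Proposition~\ref{prop:source} gives the
claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
For almost every $X$, any $n$ columns are independent and
$$
|\ip{x_j}{Q_Ux_i}| \neq |\ip{x_l}{Q_Ux_i}| \quad \text{whenever }
|U| < n,\ i,j,l \notin U,\ j \neq l.
$$
Indeed, we may assume $j \neq i$, and given the other columns, equality
holds only for a null set of vectors $x_j$. Fix such an $X$ and a set
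$S$. If $|U| < n$ and $S \not\subseteq U$, the numbers
$|\ip{x_j}{Q_UX\beta}|$, $j \notin U$, are then distinct for almost
every $\beta$ supported on $S$. For these $\beta$, OMP meets no ties
while its residual is non-zero.

Let $t = \lfloor k/k_0\rfloor$, so that $t(k_0 + 1) \leq n$. We show by
induction on $a \leq t$ that there is an $ak_0$-sparse $\beta$ for which
OMP makes $a$ false selections in an initial sequence of steps without
ties. For $a = 0$, take $\beta = 0$.

Suppose that $\beta$, with support $S$, has this property for some $a <
t$. The property persists under small changes of $\beta_S$, so we may
assume that there are no ties until the residual vanishes. Let $U$ be
the set selected at that time. If $|U \setminus S| > a$, we are done.
Otherwise, $|U \cup S| \leq a(k_0 + 1) \leq n - k_0$. Since $X\beta \in
\col(X_U)$, independence of the columns gives $S \subseteq U$.

The matrix $\tilde X = (Q_Ux_j)_{j \notin U}$ has rank $n - |U|$ and at
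least twice as many columns, any $k_0$ of which are independent. By
Theorem~\ref{thm:main}, there are $T \subseteq [p] \setminus U$ with
$|T| \leq k_0$ and $j \notin T \cup U$ such that $\|\tilde
X_T^+Q_Ux_j\|_1 > 1$. As in the proof of Proposition~\ref{prop:equiv},
this yields $\gamma$ supported on $T$ for which $i \mapsto
|\ip{x_i}{Q_UX\gamma}|$ is maximized only outside $T \cup U$. After a
small change of $\gamma_T$, the maximizer is unique.

For small $\zeta > 0$, OMP applied to $X(\beta + \zeta\gamma)$ first
selects $U$ in the same order and without ties. Its residual is then
$\zeta Q_UX\gamma$, so the next index lies outside $S \cup T$. The
earlier false selections remain false because $T \cap U = \varnothing$.
This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon(2009)]{Alon09} N.~Alon. Perturbed identity matrices have
high rank: proof and applications. \emph{Combin. Probab. Comput.} 18,
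2009.

\bibitem[Calderbank et~al.(1997)]{CalderbankEtAl97} A.~R. Calderbank,
P.~J. Cameron, W.~M. Kantor and J.~J. Seidel. $\mathbb Z_4$-Kerdock
codes, orthogonal spreads, and extremal Euclidean line-sets. \emph{Proc.
London Math. Soc.} 75, 1997.

\bibitem[Cand\`es and Tao(2006)]{CandesTao06} E.~J. Cand\`es and T.~Tao.
Near-optimal signal recovery from random projections: universal encoding
strategies? \emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem[Chen et~al.(2026)]{ChenEtAl26} Z.~Chen, J.~Li, K.~Tian and
Y.~Zhu. Separating oblivious and adaptive models of variable selection.
Preprint, 2026.

\bibitem[Cheng et~al.(2020)]{ChengEtAl20} Y.~Cheng, Z.~Jiang,
K.~Munagala and K.~Wang. Group fairness in committee selection.
\emph{ACM Trans. Econ. Comput.} 8, 2020.

\bibitem[Davenport and Wakin(2010)]{DavenportWakin10} M.~A. Davenport
and M.~B. Wakin. Analysis of orthogonal matching pursuit using the
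restricted isometry property. \emph{IEEE Trans. Inform. Theory} 56,
2010.

\bibitem[Deshpande et~al.(2006)]{DeshpandeEtAl06} A.~Deshpande,
L.~Rademacher, S.~Vempala and G.~Wang. Matrix approximation and
projective clustering via volume sampling. \emph{Theory Comput.} 2,
2006.

\bibitem[DeVore(2007)]{DeVore07} R.~A. DeVore. Deterministic
constructions of compressed sensing matrices. \emph{J. Complexity} 23,
2007.

\bibitem[Donoho(2006)]{Donoho06} D.~L. Donoho. For most large
underdetermined systems of linear equations the minimal $\ell_1$-norm
solution is also the sparsest solution. \emph{Comm. Pure Appl. Math.}
59, 2006.

\bibitem[Foucart et~al.(2010)]{FoucartEtAl10} S.~Foucart, A.~Pajor,
H.~Rauhut and T.~Ullrich. The Gelfand widths of $\ell_p$-balls for $0 <
p \leq 1$. \emph{J. Complexity} 26, 2010.

\bibitem[Graczyk et~al.(2023)]{GraczykEtAl23} P.~Graczyk, U.~Schneider,
T.~Skalski and P.~Tardivel. A unified framework for pattern recovery in
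penalized and thresholded estimation and its geometry.
arXiv:2307.10158, 2023.

\bibitem[Jia and Rohe(2015)]{JiaRohe15} J.~Jia and K.~Rohe.
Preconditioning the Lasso for sign consistency. \emph{Electron. J.
Stat.} 9, 2015.

\bibitem[Juditsky and Nemirovski(2011)]{JuditskyNemirovski11}
A.~Juditsky and A.~Nemirovski. On verifiable sufficient conditions for
sparse signal recovery via $\ell_1$ minimization. \emph{Math. Program.}
127, 2011.

\bibitem[Kelner et~al.(2020)]{KelnerEtAl20} J.~Kelner, F.~Koehler,
R.~Meka and A.~Moitra. Learning some popular Gaussian graphical models
without condition number bounds. \emph{Adv. Neural Inf. Process. Syst.}
33, 2020.

\bibitem[Mo and Shen(2012)]{MoShen12} Q.~Mo and Y.~Shen. A remark on the
restricted isometry property in orthogonal matching pursuit.
\emph{IEEE Trans. Inform. Theory} 58, 2012.

\bibitem[Rauhut(2008)]{Rauhut08} H.~Rauhut. On the impossibility of
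uniform sparse reconstruction using greedy methods. \emph{Sampl. Theory
Signal Image Process.} 7, 2008.

\bibitem[Tropp(2004)]{Tropp04} J.~A. Tropp. Greed is good: algorithmic
results for sparse approximation. \emph{IEEE Trans. Inform. Theory} 50,
2004.

\bibitem[Tropp and Gilbert(2007)]{TroppGilbert07} J.~A. Tropp and A.~C.
Gilbert. Signal recovery from random measurements via orthogonal
matching pursuit. \emph{IEEE Trans. Inform. Theory} 53, 2007.

\bibitem[Wainwright(2009)]{Wainwright09} M.~J. Wainwright. Sharp
thresholds for high-dimensional and noisy sparsity recovery using
$\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans.
Inform. Theory} 55, 2009.

\bibitem[Welch(1974)]{Welch74} L.~R. Welch. Lower bounds on the maximum
cross correlation of signals. \emph{IEEE Trans. Inform. Theory} 20,
1974.

\bibitem[Zhang(2011)]{Zhang11} T.~Zhang. Sparse recovery with orthogonal
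matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[Zhao and Yu(2006)]{ZhaoYu06} P.~Zhao and B.~Yu. On model
selection consistency of Lasso. \emph{J. Mach. Learn. Res.} 7, 2006.

\end{thebibliography}

\end{document}
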